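# Approximating L²-Betti numbers without arithmeticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber proved that normalised twisted Betti numbers converge to von Neumann Betti numbers when the normalised characters converge and the representations satisfy five arithmetic conditions. We show that, for representations coming from a fixed compact Lie group, all five conditions can be dropped exactly when the identity component is semisimple. The proof rests on a sharp estimate for highest weight representations, which proves the conjectures of Guerrero Sánchez and Souza for every semisimple group. We also extend Farber's tensor power theorem to non-unitary, non-arithmetic flat bundles, with the optimal error term.

## 1. Results

### Notation

Representations are nonzero and finite-dimensional. A *character* of a group Γ is a positive definite class function χ with χ(1)=1. For a matrix A over ℂ[Γ], choose L>0 with ‖A‖²≤L under every unitary action of Γ. The von Neumann rank attached to χ is the increasing limit

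$$\operatorname{rk}_\chi(A)=\lim_{j\to\infty}P_j(\chi),\qquad P_j(\chi)=\chi\big(\operatorname{Tr}(1-(1-A^*A/L)^j)\big).\tag{1}$$

For the delta function δ at the identity we write rk_Γ.

For a representation V, let χ_V be its trace divided by dim V, and let rk_V(A) be the rank of A acting through V, divided by dim V. If V is unitary, then rk_V is the rank (1) attached to χ_V.

Let X be a finite connected CW complex with fundamental group π, with n_i cells of dimension i and boundary matrices ∂_i over ℤ[π]. Then

$$\frac{\dim H_i(X;V)}{\dim V}=n_i-\operatorname{rk}_V\partial_i-\operatorname{rk}_V\partial_{i+1}.$$

The same expression with rk_χ defines b_i^χ(X). This is Farber's dim_tr 𝓗_i(X,𝓜) for 𝓜 of character χ. For χ=δ it is the L²-Betti number.

### Previous results

Extending Lück's theorem [Lü], Farber [Fa, Theorem 9.2(i)] proved that

$$\lim_{k\to\infty}\frac{\dim H_i(X;V_k)}{\dim V_k}=b_i^\chi(X)\tag{2}$$

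for unitary V_k with χ_{V_k}→χ pointwise, under his conditions **B–F**. These require invariant lattices over rings of algebraic integers of bounded degree, and bounds on all Galois conjugates of the characters. He deduced (2) for tensor powers of a faithful unitary representation over cyclotomic integers whose image contains no nontrivial scalar [Fa, Theorem 0.5].

Later work treats sofic approximations and representations with finite image [ES, Ki], arbitrary complex matrices in sofic approximations [Ja], and twisting by one fixed representation [BJ]. For representations of growing highest weight, the best results I know are these.

* Fu [Fu] bounded the kernels of Iwasawa algebra elements on representations of products of SL₂.
* Guerrero Sánchez and Souza [GS, Conjectures 1.1 and 1.2] conjectured (2) for subgroups of any connected semisimple group and irreducible V_λ with fixed central character and min λ_i→∞, with error O(1/min λ_i). When all simple factors have type A₁, they proved convergence, and they proved the error term for a finite index subgroup.
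* Zehavi [Ze] proved the kernel bound O((1+‖λ‖)^{2N−1}/dim V_λ) for Sp_{2g}, where N=g². This saves a factor ‖λ‖ when all λ_i are comparable, and saves nothing along the walls of the Weyl chamber.

### New results

**Theorem A.** *Let π be finitely generated, and let π→K be a homomorphism with dense image in a compact Lie group. The following are equivalent.*

*(a) The identity component K° is semisimple (possibly trivial).*

*(b) Whenever V_k are continuous unitary representations of K and χ_{V_k}→χ pointwise on π, we have rk_{V_k}(A)→rk_χ(A) for every matrix A over ℂ[π].*

*Thus, under (a), Farber's formula (2) holds with none of the conditions B–F. If (a) fails, (2) fails for some such sequence already with i=0.*

The V_k may be reducible, their traces may be transcendental, and there is no restriction on χ.

For the quantitative theorem, let G be a complex linear algebraic group whose identity component G° is nontrivial and semisimple. Let Z be the centraliser of G°, a finite normal subgroup. For a rational representation V, define

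$$\varphi_V=\chi_V\ \text{ on } Z,\qquad \varphi_V=0\ \text{ on } G\setminus Z.$$

Suppose V is irreducible. Let λ=Σλ_iω_i be the highest weight of a constituent of V|G°, written in fundamental weights. For t≥0, call V *t-large* if I={i : λ_i>t} meets every component of the Dynkin diagram, and then put

$$\ell_t(V)=\min_{i\in I}\lambda_i .$$

The highest weights of the constituents differ by diagram automorphisms, so the choice of λ does not matter.

**Theorem B.** *For every finite S⊂G, every n≥1 and every t≥0 there is a constant c such that*

$$|\operatorname{rk}_V(A)-\operatorname{rk}_{\varphi_V}(A)|\le \frac{c}{\ell_t(V)}$$

*for all t-large irreducible V and all n×n matrices A over ℂ[G] with entries supported in S.*

The case of connected G and t=0 proves both conjectures of [GS], without passing to a finite index subgroup. Theorem B goes beyond them in three ways: G may be disconnected, c does not depend on the coefficients of A, and λ may stay on or near walls.

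For example, if G is connected and simple, the error tends to zero as soon as dim V→∞. To see this, pass to a subsequence in which each λ_i is constant or tends to infinity. As another example, a torsion-free finite index subgroup Γ of SL_m(ℤ), m≥3, has a finite classifying space and vanishing L²-Betti numbers. Hence, for every i and all λ≠0,

$$\dim H_i(\Gamma;V_\lambda)\le c\,\frac{\dim V_\lambda}{\min\{\lambda_j:\lambda_j\neq0\}} .$$

**Theorem C.** *Let E be any flat complex vector bundle of rank m≥2 on X whose monodromy group Γ contains no nontrivial scalar. Let X_Γ be the corresponding Γ-cover. Then*

$$\frac{\dim H_i(X;E^{\otimes k})}{m^k}=b_i^{(2)}(X_\Gamma;\Gamma)+O(k^{-1/2}).$$

This contains [Fa, Theorem 0.5], removes its unitarity, integrality and cyclotomy hypotheses, and adds a rate.

Both rates are optimal. Take X=S¹ with monodromy g=diag(z,z⁻¹) of infinite order, so that b₀⁽²⁾=0. For even k, the kernel of g−1 has dimension 1 on Sym^kℂ², and dimension $\binom{k}{k/2}\asymp 2^k/\sqrt k$ on (ℂ²)^{⊗k}.

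Theorem A concerns sequences coming from a single compact Lie group, so it does not subsume the case of towers of coverings. Parts (ii) and (iii) of Farber's Theorem 9.2, on the limiting spectral density, are not treated here.

### Quoted results and credits

Besides standard representation theory and ring theory, we use the following.

**(Q1)** [Ca] A finitely generated subring of ℂ embeds in ℤ_p for infinitely many primes p.

**(Q2)** [DDMS, Chapter 7] Let H be a uniform pro-p group with minimal generators h_1,…,h_d, and let κ be a finite field of characteristic p. Then ℤ_p[[H]] is left and right Noetherian. The graded ring of κ[[H]] for its maximal ideal is the polynomial ring on the symbols of the h_i−1. In particular κ[[H]] is a domain.

**(Q3)** [Ja, Theorem 1.3] Let Γ be finitely generated, and let Γ_r be a chain of finite index normal subgroups with trivial intersection. Then rk_{ℂ[Γ/Γ_r]}(A)→rk_Γ(A) for all matrices A over ℂ[Γ].

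**(Q4)** [BJ, Theorem 1.1] If Γ is residually finite and θ:Γ→ℂ^× is a homomorphism, the automorphism g↦θ(g)g of ℂ[Γ] preserves rk_Γ.

The passage to Iwasawa algebras follows [FL, GS], and the use of compactness of the space of p-adic weights follows [Fu]. The Frobenius argument in Lemma 1 is modelled on Chai's rigidity theorem [Ch]. We use that lemma to give direct proofs of statements related to the faithfulness theorems of [AW, Ma] and the primeness theorem of [AB]. The main new step is the count in Proposition 2(b), which matches Weyl's dimension formula factor by factor.

## 2. Preliminaries

### The p-adic setting

Fix G⊂GL_m(ℂ) and S as in Theorem B, and put Γ=⟨S,Z⟩. Let G̃ be the simply connected Chevalley group covering G°. Let x_1,…,x_d be a Chevalley basis of its Lie algebra 𝔤.

Choose a finitely generated subring of ℂ containing the matrix entries of the x_i, and those of s^{±1} and Ad(s)^{±1} for s∈S∪Z. Here Ad is written in the Chevalley basis. Enlarge the ring so that G and G̃→G° are defined over its fraction field. By (Q1), embed it in ℤ_p with p odd.

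Extend this embedding to a field isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$. We identify these fields in Sections 2–4. This does not affect ranks of finite matrices. Von Neumann ranks always refer to the original complex structure.

Put

$$H_r=\exp(p^{r+2}\mathfrak g_{\mathbb Z_p}),\qquad H=H_0,\qquad P=\Gamma H .$$

The group H_r is the isomorphic image of the principal congruence subgroup of level p^{r+2} in G̃(ℤ_p). The group H is uniform, torsion-free, open in G(ℚ_p), and Zariski dense in G°. Moreover H_r=H^{p^r} has index p^{rd} in H.

The group Γ normalises every H_r. Since P lies in the compact group G(ℚ_p)∩GL_m(ℤ_p), the index [P:H] is finite. The centraliser of H in P is Z. As H∩Z=1, the centre of H is trivial.

Set

$$\Lambda=\overline{\mathbb Q}_p\otimes_{\mathbb Z_p}\mathbb Z_p[[H]],\qquad \Lambda_P=\overline{\mathbb Q}_p\otimes_{\mathbb Z_p}\mathbb Z_p[[P]].$$

These are convolution algebras of measures. They act on rational representations of G and on ℂ[P/H_r].

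Below, 𝒪 denotes the ring of integers of a sufficiently large finite extension of ℚ_p, and κ its residue field. An element of 𝒪[[H]] is *primitive* if its reduction in κ[[H]] is nonzero. Every nonzero element of Λ is a scalar multiple of a primitive one. By (Q2), products of primitive elements are primitive, so Λ is a domain.

### Two elementary facts

First, let B be a torsion-free, p-adically separated ℤ_p-module, and let M⊂B[1/p] be a finite-dimensional subspace. Then M has a basis in B whose reductions in B/pB are linearly independent: take a basis of the lattice M∩B. We call this an *orthonormal basis*.

Second, if 0≠f∈κ[X_1,…,X_N] has degree at most s, then

$$\dim_\kappa \frac{\kappa[X]}{(f,X_1^{d_1},\dots,X_N^{d_N})}\le s\,\frac{d_1\cdots d_N}{\min_j d_j}.\tag{3}$$

Indeed, let X^α be the leading monomial of f for a monomial order. The quotient is spanned by the X^γ with γ_j<d_j for all j and γ_j<α_j for some j.

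### A rigidity lemma

Let 𝒜_N=ℤ_p⟨y_1,…,y_N⟩ be the p-adic completion of the polynomial ring. A κ-valued measure on a profinite set is a linear functional on its locally constant κ-valued functions.

**Lemma 1.** *Let T be a profinite set, τ↦f_τ a continuous map T→(𝒜_N)^b, and ν a κ-valued measure on T. Suppose that, for every y∈ℤ_p^N, the push-forward of ν under τ↦f_τ(y) is zero. Then the push-forward of ν under τ↦f_τ is zero.*

*Proof.* We first show that the hypothesis passes from f_τ to (f_τ,∂_if_τ). Fix y. In multi-index notation, put

$$F(X,Y)=\int_T(1+X)^{f_\tau(y)}(1+Y)^{\partial_if_\tau(y)}\,d\nu(\tau)\in\kappa[[X_1,\dots,X_b,Y_1,\dots,Y_b]].$$

By Mahler's theorem, we must show F=0.

Let q be a power of p. Then f_τ(y+qe_i)≡f_τ(y)+q∂_if_τ(y) mod q². The hypothesis at y+qe_i therefore gives

$$F(X,X^q)\in(X_1^{q^2},\dots,X_b^{q^2}).\tag{4}$$

Suppose F=ΣF_{α,β}X^αY^β is nonzero. Choose F_{α,β}≠0 with |β| minimal, and take q larger than all α_j and β_j. The coefficient of X^{α+qβ} in F(X,X^q) is

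$$\sum_{\beta'\le\beta}F_{\alpha+q(\beta-\beta'),\,\beta'}=F_{\alpha,\beta}\ne0 .$$

Since every α_j+qβ_j is less than q², this contradicts (4).

By iteration, ν has zero push-forward under τ↦(∂^αf_τ(0))_{|α|≤r}, for every r. These derivatives separate the points of the compact set {f_τ}. Hence every locally constant function on that set is a locally constant function of finitely many of them. ∎

## 3. Kernels of Iwasawa operators

**Proposition 2.** *Let M⊂Λ be a finite-dimensional subspace. Let I be a set of simple roots meeting every component of the Dynkin diagram. There is a constant c such that every nonzero a∈M satisfies:*

*(a) dim ker(a | ℂ[H/H_r]) ≤ c p^{−r}[H:H_r] for all r;*

*(b) dim ker(a | V_λ) ≤ c dim V_λ/(1+min_{i∈I}λ_i) for all dominant λ supported in I.*

*Proof.* Enlarging M, assume that it is spanned by a finite-dimensional ℚ_p-subspace M₀ of ℤ_p[[H]][1/p].

**(a)** This is a uniform version of Harris's estimate [Ha]. Take an orthonormal basis of M₀. For some s, its reductions remain independent modulo the (s+1)-st power of the maximal ideal. So, after scaling, a is primitive and the symbol f of its reduction ā has degree at most s.

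The dimension of the cokernel of a is at most that of κ[H/H_r]/āκ[H/H_r]. The associated graded of this module is a quotient of κ[X]/(f,X_1^{p^r},…,X_d^{p^r}). Apply (3).

**(b)** Duality permutes the fundamental weights within each component, so it suffices to prove the bound for V_λ^*.

*Step 1: differential operators.* Let Q⊂G̃ be the standard parabolic whose Levi factor has the simple roots outside I. Let U be the unipotent radical of the opposite parabolic. Let Φ be the set of positive roots whose support meets I, and put N=|Φ| and 𝒜=𝒜_N. An ordered product of root subgroups gives an isomorphism y↦u(y) from affine N-space to U over ℤ.

Let 𝒲 be the p-adic completion of the ℤ_p-algebra of differential operators generated by the y_j and the p∂_j. Its elements are the series Σw_α(p∂)^α with w_α∈𝒜 tending to zero. It acts on 𝒜. Since [p∂_i,y_j]=pδ_{ij}, the ring 𝒲/p𝒲 is a **commutative** polynomial ring in 2N variables.

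For β∈Φ, let R_β be the left-invariant vector field on U given by the root vector e_{−β}. These fields form a basis of the derivations of ℤ[y]. So, writing η_β for the class of pR_β, we have

$$\mathcal W/p\mathcal W=\mathbb F_p[y,\eta].$$

Multiplication U×Q→G̃ is an open immersion. For h∈H, the point h⁻¹u(y)∈G̃(𝒜) is congruent to u(y) modulo p², and p lies in the Jacobson radical of 𝒜. Hence there is a unique factorisation

$$h^{-1}u(y)=u(f_h(y))\,q_h(y),\qquad f_h\in\mathcal A^N,\quad q_h\in Q(\mathcal A),$$

with f_h≡y and q_h≡1 mod p². By uniqueness modulo each power of p, both factors depend continuously on h.

The weights ω_i with i∈I are characters of Q. For a *p-adic* weight λ∈ℤ_p^I, put J_{h,λ}=∏_{i∈I}ω_i(q_h)^{λ_i}∈1+p²𝒜, and

$$T_\lambda(h)=J_{h,\lambda}\sum_\alpha\frac{p^{|\alpha|}}{\alpha!}\Big(\frac{f_h-y}{p^2}\Big)^{\alpha}(p\partial)^\alpha .$$

Since v_p(α!)≤|α|/2, this converges in 𝒲 and is continuous in (h,λ). By Taylor's formula it acts by F↦J_{h,λ}·(F∘f_h).

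For a∈ℤ_p[[H]], put T_λ(a)=∫T_λ(h)da(h)∈𝒲. This is continuous in λ. Extend T_λ linearly to Λ.

*Step 2: T_λ is injective for every λ∈ℤ_p^I.* Otherwise T_λ(a)=0 for some primitive a∈ℤ_p[[H]]. For every y∈ℤ_p^N and every polynomial F over ℚ_p, we then have

$$\int_H J_{h,\lambda}(y)\,F(f_h(y))\,da(h)=0 .$$

By density this holds for all continuous F on ℤ_p^N. Take characteristic functions of open compact sets and reduce modulo p. It follows that ā has zero push-forward under h↦f_h(y), for every y. By Lemma 1, ā has zero push-forward under h↦f_h.

This last map is injective. If f_h=f_{h'}, then h⁻¹ and h'⁻¹ agree on a Zariski dense subset of G̃/Q, and so on all of it. The kernel of the action on G̃/Q is finite, because Q contains no simple factor. As H is torsion-free, h=h'.

Thus ā=0, a contradiction.

*Step 3: a uniform degree bound.* Fix λ₀∈ℤ_p^I. By Step 2, M₀ has a basis (a_j) such that the T_{λ₀}(a_j) are orthonormal in 𝒲. For λ near λ₀, the T_λ(a_j) lie in 𝒲 and have the same reductions. Finitely many such neighbourhoods cover ℤ_p^I.

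Hence there is an integer s with the following property. For every λ∈ℤ_p^I and every nonzero a∈M, some scalar multiple w of T_λ(a) lies in 𝒪⊗𝒲 and has nonzero reduction w̄∈κ[y,η] of degree at most s. To obtain w, write a in the relevant basis and divide by a coefficient of largest absolute value.

*Step 4: counting solutions.* Let λ be dominant integral and supported in I, with highest weight vector v_λ. For ξ∈V_λ^*, define the polynomial

$$F_\xi(y)=\xi(u(y)v_\lambda).$$

The group Q acts on v_λ by the character λ, and UQ is dense in G̃. So ξ↦F_ξ is injective, and F_{aξ}=T_λ(a)F_ξ.

Put d_β=⟨λ,β^∨⟩+1. The theory of 𝔰𝔩₂ gives e_{−β}^{d_β}v_λ=0, so

$$R_\beta^{d_\beta}F_\xi=0\qquad(\beta\in\Phi).\tag{5}$$

Given a≠0 in M, take w as in Step 3. Enlarge 𝒪 so that a is defined over 𝒪[1/p] and there is y₀∈𝒪^N with w̄(ȳ₀,η)≠0. Let Y be the kernel of a on the 𝒪[1/p]-form of V_λ^*. For ξ∈Y, define

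$$\Theta_\xi:\mathcal O\otimes\mathcal W\to\mathcal O[1/p],\qquad \Theta_\xi(x)=(xF_\xi)(y_0).$$

This functional is bounded. It determines all derivatives of F_ξ at y₀, so it determines ξ. Therefore the ξ for which Θ_ξ takes values in 𝒪 form a lattice Y° in Y. Reduction embeds Y°⊗κ in the linear dual of κ[y,η].

For every x, the functional Θ_ξ vanishes on

$$xw,\qquad x(pR_\beta)^{d_\beta},\qquad (y_j-y_{0,j})x .$$

The first holds because aξ=0, the second by (5), and the third because we evaluate at y₀. Since κ[y,η] is commutative, the reduced functionals vanish on the ideal generated by w̄, the η_β^{d_β} and the y_j−ȳ_{0,j}. By (3),

$$\dim Y\le\dim_\kappa\frac{\kappa[\eta]}{\big(\bar w(\bar y_0,\eta),\ \eta_\beta^{d_\beta}\ (\beta\in\Phi)\big)}\le s\,\frac{\prod_{\beta\in\Phi}d_\beta}{\min_{\beta\in\Phi}d_\beta}.$$

Every d_β is at least 1+min_{i∈I}λ_i. Finally, with ρ the half-sum of the positive roots, Weyl's formula gives

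$$\dim V_\lambda=\prod_{\beta\in\Phi}\frac{\langle\lambda+\rho,\beta^\vee\rangle}{\langle\rho,\beta^\vee\rangle}\ \ge\ \prod_{\beta\in\Phi}\frac{d_\beta}{\langle\rho,\beta^\vee\rangle}.$$

This proves (b). ∎

## 4. Proof of Theorem B

### The expected limit

Let e run over the primitive idempotents of the commutative algebra ℂ[Z]^Γ of conjugation invariants. They are central projections in ℂ[Γ].

The restriction of χ_V to ℂ[Z] is Γ-invariant. So it has the form x↦δ(zx) with z∈ℂ[Z]^Γ. Evaluating at each e gives

$$\varphi_V(g)=\sum_e\frac{\operatorname{rk}_V(e)}{\delta(e)}\,\delta(eg)\qquad(g\in\Gamma).$$

In particular φ_V is a character, and (1) yields

$$\operatorname{rk}_{\varphi_V}(A)=\sum_e\frac{\operatorname{rk}_V(e)}{\delta(e)}\operatorname{rk}_\Gamma(eA).\tag{6}$$

This formula holds for any subgroup Γ of G containing Z and the support of A.

Suppose Theorem B is false. Then there are t-large irreducible V_k and n×n matrices A_k supported in S such that, with ε_k=1/ℓ_t(V_k),

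$$|\operatorname{rk}_{V_k}(A_k)-\operatorname{rk}_{\varphi_{V_k}}(A_k)|\ge k\,\varepsilon_k .\tag{7}$$

Fix a nonprincipal ultrafilter ω on ℕ. In this section, "almost all" refers to ω, and O(·) denotes a bound valid for almost all k with a constant independent of k.

### A semisimple ring

Let 𝔽 be the ultrapower of $\overline{\mathbb Q}_p$. Put R=𝔽⊗Λ and R_P=𝔽⊗Λ_P, with tensor products over $\overline{\mathbb Q}_p$. An element of R is a sequence lying in a finite-dimensional subspace of Λ, up to equality for almost all k. The same description holds for R_P. Thus A=(A_k) is a matrix over R_P.

The ring R is a domain because Λ is. It is the directed union of the rings B⊗_{ℤ_p}ℤ_p[[H]], where B runs over the finitely generated ℚ_p-subalgebras of 𝔽. These rings are Noetherian by (Q2) and Hilbert's basis theorem. So R is a left and right Ore domain. Let D be its division ring of fractions.

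Conjugation by P extends to D, and R_P embeds in the crossed product

$$\mathcal Q=\bigoplus_{g\in P/H}Dg .$$

By Maschke's theorem for crossed products, 𝒬 is semisimple Artinian. The idempotents e are central in 𝒬.

**Lemma 3.** *Each ring 𝒬e is simple.*

*Proof.* We first claim that, if ug commutes with H for some u∈D^× and g∈P, then g∈HZ.

Put σ(x)=gxg⁻¹, so that xu=uσ(x) for x∈H. Write u=a⁻¹a'=bb'⁻¹ with a,a',b,b' nonzero in R. Then

$$a\,x\,b=a'\,\sigma(x)\,b'\qquad(x\in H).\tag{8}$$

These are linear conditions on the pair (a_k⊗b_k, a'_k⊗b'_k), which ranges over a fixed finite-dimensional space. So finitely many of the conditions imply all of them. Choosing a suitable index k, we obtain (8) with four nonzero elements of Λ. Products of primitive elements are primitive, so we may rescale to make all four primitive.

Let T be the disjoint union of two copies of H×H. Give the first copy the measure ā⊗b̄, and the second the measure −ā'⊗b̄'. To (h₁,h₂) attach the map x↦h₁xh₂ on the first copy, and the map x↦h₁σ(x)h₂ on the second.

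In the coordinates x=exp(p²Σy_ix_i), these maps lie in (𝒜_d)^d and depend continuously on (h₁,h₂). This follows from the Campbell–Hausdorff formula and the fact that σ is ℤ_p-linear in these coordinates. The reduction of (8) is exactly the hypothesis of Lemma 1. So the push-forward of our measure to the space of maps is zero.

The first copy of H×H injects into the space of maps, because H has trivial centre, and it carries a nonzero measure. Hence the two compact images must meet. That is, h₁xh₂=h₃σ(x)h₄ for some h_i∈H and all x∈H. Taking x=1 shows that σ is conjugation by h₃⁻¹h₁. This proves the claim.

Now let z=Σz_gg be a central idempotent of 𝒬. Each term z_gg commutes with D. By the claim, we may take all the g that occur to lie in Z. Elements of Z commute with D, so the z_g lie in the centre D₀ of D.

Thus z is a central idempotent of the group algebra D₀[Z]. Since D₀ is a field containing ℂ, we have z∈ℂ[Z]. It commutes with Γ, so it is a sum of idempotents e. ∎

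### Regular sequences

Call a sequence (W_k) of finite-dimensional Λ-modules *regular* if every nonzero a=(a_k)∈R satisfies

$$\dim\ker(a_k\mid W_k)=O(\varepsilon_k\dim W_k).$$

Let ℛ be the quotient of ∏End(W_k) by the ideal of sequences of rank O(ε_k dim W_k). For a regular sequence, every nonzero element of R becomes invertible in ℛ. So R→ℛ extends to D. If the W_k are Λ_P-modules, it extends to 𝒬.

**Lemma 4.** *The sequence (V_k) is regular.*

*Proof.* Let 0≠a=(a_k)∈R. Choose a constituent V_{λ(k)} of V_k|G° on which the kernel of a_k has the largest relative dimension. Write λ(k)=λ'(k)+μ, where λ'(k) keeps the coordinates greater than t. The support I of λ'(k) and the weight μ have finitely many possible values. So they are constant for almost all k.

By Proposition 2(b), the sequence (V_{λ'(k)}) is regular. Also V_{λ(k)} embeds in V_μ⊗V_{λ'(k)}, and dim V_{λ(k)}≥dim V_{λ'(k)} by Weyl's formula. It therefore suffices to prove

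$$\dim\ker(a_k\mid V_\mu\otimes V_{\lambda'(k)})=O(\varepsilon_k\dim V_{\lambda'(k)}).\tag{9}$$

Put v=dim V_μ. In a basis of an integral form of V_μ, the matrix coefficients satisfy ρ_{ij}(h)≡δ_{ij} mod p for h∈H. For a measure b∈Λ, let b^μ be the v×v matrix of measures (ρ_{ij}b). The action of b on V_μ⊗W is the action of b^μ on W^v.

If b is primitive, b^μ reduces to b̄ times the identity matrix. Since κ[[H]] is a domain, b^μ is injective on Λ^v. Hence (a_k^μ) is injective on R^v, and so is invertible over D. It is therefore invertible over the ring ℛ attached to (V_{λ'(k)}). This gives (9). ∎

**Lemma 5.** *There are numbers r_e, depending only on A, such that every regular sequence (W_k) of Λ_P-modules satisfies*

$$\operatorname{rk}_{W_k}(eA_k)=r_e\operatorname{rk}_{W_k}(e)+O(\varepsilon_k).$$

*Proof.* A matrix over ℛ has a sequence of normalised ranks, well defined up to O(ε_k). Up to this error, rank does not increase under multiplication and is additive on block diagonal matrices. It is therefore also additive on orthogonal idempotents.

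By Lemma 3, 𝒬e≅Mat_l(Δ) for a division ring Δ. Let s be the Δ-rank of eA∈Mat_{nl}(Δ). Invertible row and column operations turn eA into a sum of s diagonal matrix units. The element e is a sum of l such units. Any two matrix units are two-sided multiples of each other, so their ranks in ℛ agree up to O(ε_k). Take r_e=s/l. ∎

### Conclusion

The restriction of ℂ[P/H_r] to Γ is a multiple of ℂ[Γ/(Γ∩H_r)]. By (Q3), we can choose r(k) so large that p^{−r(k)}≤ε_k and W_k=ℂ[P/H_{r(k)}] satisfies

$$|\operatorname{rk}_{W_k}(eA_k)-\operatorname{rk}_\Gamma(eA_k)|\le\varepsilon_k\quad\text{for every }e.$$

The sequence (W_k) is regular by Proposition 2(a). Since Z acts freely on P/H_{r(k)}, we have rk_{W_k}(e)=δ(e). Lemma 5 gives

$$\operatorname{rk}_\Gamma(eA_k)=r_e\,\delta(e)+O(\varepsilon_k).$$

By Lemma 4, we may also apply Lemma 5 to (V_k). Using (6), we obtain

$$\operatorname{rk}_{V_k}(A_k)=\sum_e\operatorname{rk}_{V_k}(eA_k)=\sum_e r_e\operatorname{rk}_{V_k}(e)+O(\varepsilon_k)=\operatorname{rk}_{\varphi_{V_k}}(A_k)+O(\varepsilon_k).$$

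This contradicts (7) and proves Theorem B. ∎

## 5. Proof of Theorem A

Keep the ultrafilter ω. Call a sequence (V_k) of unitary representations of an abstract group *good* if lim_ω rk_{V_k}(A)=rk_χ(A) for all matrices A, where χ=lim_ω χ_{V_k}.

Goodness is preserved by pull-back, by tensoring with a fixed unitary representation, and by induction from a fixed finite index subgroup. Indeed, each operation is given by a unital ∗-homomorphism α:ℂ[Γ']→Mat_r(ℂ[Γ]). It replaces χ by r⁻¹χ∘Tr∘α. By (1), it replaces rk_χ(A) by r⁻¹rk_χ(α(A)), both for the χ_{V_k} and for their limit. Goodness also descends along surjections of groups, by lifting matrices.

**Lemma 6.** *If K is a compact Lie group with K° semisimple, every sequence (V_k) of irreducible continuous unitary representations of K is good.*

*Proof.* This is clear for finite K. Otherwise, choose a constituent of V_k|K°, of highest weight λ(k).

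*Case 1: every component of the Dynkin diagram contains an i with lim_ω λ_i(k)=∞.*

Let G be the complexification of K, and let t bound all the finite limits lim_ω λ_i(k). Then V_k is t-large for almost all k, and lim_ω ℓ_t(V_k)=∞. By Clifford's theorem, φ_{V_k} has finitely many possible values, so it equals a fixed φ for almost all k. Theorem B gives lim_ω rk_{V_k}=rk_φ.

It remains to show that lim_ω χ_{V_k}(g)=0 for g∈K∖Z. We use an absolute continuity argument in the manner of [Ra]. Let ρ_k denote the action on V_k, and put

$$B_k=\int_{K^\circ}\rho_k(xgx^{-1})\,dx,\qquad \psi(x,y)=xgx^{-1}\,yg^{-1}y^{-1}.$$

Then |χ_{V_k}(g)|≤‖B_k‖. Also B_kB_k^*=ρ_k(ν), where ν is the image under ψ of Haar measure on K°×K°.

The set ψ(G°×G°) is irreducible, contains 1, and is stable under inversion and G°-conjugation. It is not {1}, since g∉Z. By [Hu, §7.5], it generates a nontrivial closed connected normal subgroup G₁ of G°, and for some r the product of r copies of ψ maps (G°)^{2r} onto G₁.

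This product map is a submersion on a nonempty Zariski open set. That set meets (K°)^{2r} in a set of full measure. Hence ν^{∗r} is absolutely continuous on the compact form G₁∩K.

The group G₁ is a product of simple factors, so all constituents of V_k|G₁∩K leave every finite set along ω. The Riemann–Lebesgue lemma gives ‖B_k‖^{2r}=‖ρ_k(ν^{∗r})‖→0 along ω, as required.

*Case 2: the general case.*

Let K₁ be the product of the simple factors of K° on which λ(k) is bounded along ω. For almost all k, the corresponding part of λ(k) defines a fixed irreducible representation (ρ_W,W) of K₁.

Let K'⊃K° be the subgroup of K that normalises K₁ and fixes the class of W. For almost all k, the stabiliser in K of the chosen constituent lies in K', since it cannot exchange a bounded factor with an unbounded one. Clifford theory gives V_k=Ind_{K'}^K V'_k, where V'_k is irreducible and contains the chosen constituent. The restriction of V'_k to K₁ is a multiple of W.

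Consider

$$K''=\{(g,u)\in K'\times SU(W):\ u\rho_W(x)u^{-1}=\rho_W(gxg^{-1})\text{ for all }x\in K_1\}.$$

By Schur's lemma, K''→K' is surjective with finite kernel. The group K'' acts on W through u. As a representation of K'',

$$V'_k\cong W\otimes M_k,\qquad M_k=\operatorname{Hom}_{K_1}(W,V'_k).$$

The representation M_k is irreducible, and is trivial on the closed normal subgroup {(x,ρ_W(x)) : x∈K₁}. The quotient of K'' by this subgroup has as its Lie algebra the sum of the unbounded factors. So either this quotient is finite or Case 1 applies to (M_k). In both cases (M_k) is good. The permanence properties above show that (V_k) is good. ∎

**Proof that (a) implies (b).** Fix a matrix A over ℂ[π]. With P_j as in (1), we claim that

$$\lim_{j\to\infty}\ \sup_V\ \big(\operatorname{rk}_V(A)-P_j(\chi_V)\big)=0,\tag{10}$$

where V runs over all continuous unitary representations of K. Both terms are weighted averages over irreducible constituents, so it suffices to consider irreducible V.

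If (10) fails, there are ε>0 and irreducible V_k with rk_{V_k}(A)≥P_k(χ_{V_k})+ε. Put χ'=lim_ω χ_{V_k}. Since P_j increases with j, we get lim_ω rk_{V_k}(A)≥P_j(χ')+ε for every j. Letting j→∞ contradicts Lemma 6.

Now suppose χ_{V_k}→χ on π. Then P_j(χ_{V_k})→P_j(χ) for each j. By (10), we may interchange the limits in j and k. This proves (b).

**Proof that (b) implies (a).** We adapt the example in [Fa, §10.4]. If K° is not semisimple, there is a continuous surjection θ:K°→U(1). The preimage π° of K° in π is finitely generated. By simultaneous Diophantine approximation, there are positive integers n_k with θ^{n_k}→1 pointwise on π°.

The representations V_k=Ind_{K°}^K θ^{n_k} have no K-invariants, and hence no π-invariants. Choosing coset representatives in the image of π, we see that their normalised characters converge on π to that of ℂ[K/K°]. In that representation the invariants have relative dimension 1/[K:K°].

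So (b) fails for the column with entries g−1, where g runs over generators of π. Likewise (2) fails for i=0. ∎

## 6. Proof of Theorem C

Let A=Σ_{s∈S}A_s s be a matrix over ℂ[Γ], with complex matrices A_s. Adding zero rows or columns, assume it is square. We must show that its normalised rank on (ℂ^m)^{⊗k} is rk_Γ(A)+O(k^{−1/2}).

*Reduction to SL_m.* Put Γ'=SL_m(ℂ)∩ℂ^×Γ. Since Γ contains no nontrivial scalar, each g∈Γ' is uniquely θ(g)γ(g), with θ(g)∈ℂ^× and γ(g)∈Γ. Both θ and γ are homomorphisms. The map γ is onto, and its kernel is the centre Z of SL_m. So Γ' is finitely generated and linear, hence residually finite.

Choose lifts s'∈Γ' with γ(s')=s. On (ℂ^m)^{⊗k}, the matrix A acts as

$$A^{(k)}=\sum_s\theta(s')^{-k}A_s\,s' .$$

All the A^{(k)} are supported in one finite set.

All SL_m-constituents V of (ℂ^m)^{⊗k} have the same character φ_V, which we call φ_k. Put e_k=m⁻¹Σ_{z∈Z}θ(z)^{−k}z. The automorphism g↦θ(g)^k g sends e_kA^{(k)} to e₀A^{(0)}. Also φ₀=δ∘γ on Γ'. By (6) and (Q4),

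$$\operatorname{rk}_{\varphi_k}(A^{(k)})=m\operatorname{rk}_{\Gamma'}(e_kA^{(k)})=m\operatorname{rk}_{\Gamma'}(e_0A^{(0)})=\operatorname{rk}_{\varphi_0}(A^{(0)})=\operatorname{rk}_\Gamma(A).$$

Theorem B with t=0 is uniform in the coefficients. So there is c, independent of k, such that every constituent V_λ satisfies

$$|\operatorname{rk}_{V_\lambda}(A^{(k)})-\operatorname{rk}_\Gamma(A)|\le c\sum_{i=1}^{m-1}\frac1{\lambda_i+1}.\tag{11}$$

If some λ_i=0, this is just the trivial bound.

*Averaging.* The constituents correspond to partitions ν of k with at most m parts. Put

$$l_i=\nu_i+m-i,\qquad M=\binom m2,\qquad \Delta(l)=\prod_{i<j}(l_i-l_j).$$

Then Σl_i=k+M and λ_i+1=l_i−l_{i+1}. By Schur–Weyl duality, V_λ has multiplicity k!Δ(l)/∏l_i!. Its dimension is at most Δ(l). So its isotypic component has relative dimension at most

$$m^Mk^{-M}\Delta(l)^2\,\mathbb P(l),\qquad \mathbb P(l)=\frac{(k+M)!}{m^{k+M}\prod_i l_i!}.$$

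Here ℙ is the multinomial distribution of k+M independent uniform choices among m outcomes.

Under ℙ, each l_i−l_j is a sum of k+M independent, bounded, centred variables. Its r-th absolute moment is therefore O(k^{r/2}). The expression Δ(l)²/(l_i−l_{i+1}) is a product of 2M−1 such differences. By Hölder's inequality, its expected absolute value is O(k^{M−1/2}).

Hence the dimension-weighted average of the right side of (11) is O(k^{−1/2}). Applying this to the boundary matrices of X proves Theorem C. ∎
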